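# Compacting Arrays under Contention

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the queue-read queue-write (QRQW) PRAM, a step is charged for the largest number of processors that access one memory cell. We study *linear approximate compaction* in this model: the contents of $m$ marked cells of an array of length $n$ must be moved to an array of length $O(m)$. There is a randomized algorithm with running time $O(\sqrt{\log n})$ [GMR98], while the best known randomized lower bound was $\Omega(\log\log n)$ [MR98]. We close this gap. For $m\le n^{1-\varepsilon}$, every randomized algorithm needs time $\Omega(\sqrt{\log m})$, regardless of the number of processors and the word size.

The bound holds in a general message-passing model, where we also determine the tradeoff between time and output size. It implies that placing $m$ balls into $m$ bins with constant maximum load takes time $\Omega(\sqrt{\log m})$ once contention is charged.

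## 1 Introduction

The QRQW PRAM was introduced by Gibbons, Matias and Ramachandran [GMR98]. It allows several processors to access a memory cell in the same step, but serves them one at a time. The cost of a step is therefore its *contention*, the largest number of accesses to a single cell. The model underlies the later QSM family (see [MR98]), and models that charge for contention are still being developed [BBF+26].

A basic primitive in this setting is *linear approximate compaction* (LAC). The input is an array of length $n$ with at most $m$ marked cells, and the goal is to move the marked items to distinct cells of an array of length $O(m)$. Compaction is used for processor allocation, and its variants are used for load balancing, hashing and sorting [GMR96].

If contention is free, LAC can be solved in randomized time $O(\log^* n)$ [MV91], which is optimal for $n$ processors [Mac97]. On the QRQW PRAM the best known running time is $O(\sqrt{\log n})$ [GMR98]. This bound balances two costs. Throwing the items at random into an array of length $\mu m$ creates contention about $\log m/\log\mu$, and shrinking that array by a factor of $\mu$ takes about $\log\mu$ further steps.

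It has been open since the 1990s whether one can do better. MacKenzie [Mac95a] proved that randomized algorithms need time $\Omega(\log\log\log n)$. MacKenzie and Ramachandran [MR98] improved this to $\Omega(\log\log n)$, and proved a lower bound of $\Omega(\sqrt{\log n/\log\log n})$ for deterministic algorithms. We are not aware of any later improvement.

**Exclusive access.** When concurrent access is forbidden, compacting even two items takes time $\Omega(\sqrt{\log n})$ [FKKLR95], also with randomization [Mac95b]. These bounds do not transfer to queues, since two items can pick random output cells and retry upon a collision. A lower bound for queues has to exploit the rare event that many items collide.

### 1.1 Compacting with Queues

We show that the algorithm of [GMR98] is optimal.

**Theorem 1.1.** For all $C\ge1$ and $\varepsilon\in(0,1)$ there is $\delta>0$ such that the following holds for all large enough $m$ and all $n$ with $m\le n^{1-\varepsilon}$. Run any randomized QRQW PRAM algorithm on an array of length $n$ in which a uniformly random set of exactly $m$ cells is marked. The probability that it compacts the items into an array of length $Cm$ within time $\delta\sqrt{\log m}$ is at most $\exp(-m^{1/3})$.

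Taking $m=\lfloor\sqrt n\rfloor$ shows that the randomized complexity of LAC on the QRQW PRAM is $\Theta(\sqrt{\log n})$. The lower bound allows any number of processors, words of any size, free local computation and free shared randomness.

We derive Theorem 1.1 from a statement about message passing. A *protocol* runs on a complete network in synchronous rounds. The cost of a round is the largest number of messages that one node sends or receives in it, and time is total cost. Section 2.1 gives the precise definitions.

**Theorem 1.2.** There is a constant $\gamma>0$ such that the following holds. Let $m\le L\le n$, and let $T$ be a positive integer with
$$T\le\gamma\cdot\min\left\{\sqrt{\log m},\ \frac{\log m}{\log(2L/m)},\ \log\frac nL\right\}.\tag{1}$$
Then every randomized protocol with $L$ output nodes compacts a uniformly random $m$-subset of $[n]$ within time $T$ with probability at most $\exp(-m^{1/3})$.

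For $L\ge2m$ and $n\ge L\cdot2^{\sqrt{\log m}}$ this is tight up to a constant factor (Proposition 5.1).

#### 1.1.1 Technique for Proving Theorem 1.2

We give an informal outline. As a warm-up, suppose that each item independently picks one of $\mu m$ cells. A fixed cell receives $T+1$ items with probability $(\mu T)^{-O(T)}$. If $T\log(\mu T)\ll\log m$, then this happens at $m^{1-o(1)}$ cells, and the round costs more than $T$. A general protocol may coordinate the items beforehand in order to avoid such collisions. We show that coordination only moves the collisions to earlier rounds. The proof has three ingredients.

*Clipping.* Guess the costs $c_1,c_2,\dots$ of the rounds, and silence any node that tries to send more than $c_t$ messages in round $t$. In the resulting protocol, changing one input cell affects only $2^{O(T)}$ nodes, on *every* input. Call it a *hot spot* when a node receives more than $c_t$ messages in round $t$. The number of hot spots is then concentrated, so it suffices to bound its expectation from below.

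*Making many senders act together.* Suppose that a node is affected by each of many disjoint changes to the input. Either one of its senders is also affected by many of them, or the changes bring in many new senders that rarely disturb each other. In the first case we go back one round. In the second case, applying $c_t+1$ changes at once creates a hot spot. Round $t$ loses a factor of only $2^{O(c_t)}$ in the number of changes, so $2^{O(T)}$ changes suffice in total, and at most $T+1$ of them are ever applied together.

*Exchanging groups of items.* Our changes replace a group of items by a fresh group, so every input that we consider is again a uniform $m$-subset. We show that $m/2^{O(T)}$ output nodes are affected by many such changes. For $L=O(m)$ only $2^{O(T^2)}$ inputs are involved, so a typical input has $m/2^{O(T^2)}$ hot spots. This is the source of the square root.

The second ingredient is modeled on the round-by-round sensitivity bound of Cook, Dwork and Reischuk [CDR86]. Its last step is a sunflower-type argument, in which the changes already made form the kernel and the new changes form the petals. Sunflowers were used to force collisions by Goldberg, Jerrum and MacKenzie [GJM98]. The earlier randomized bounds for LAC use the random adversary method of [Mac97], which we do not need.

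### 1.2 Balls into Bins

In parallel balls-into-bins, $m$ anonymous balls exchange messages with $m$ bins, and each ball finally commits to a bin. Lenzen and Wattenhofer [LW11] showed that constant maximum load can be reached in $\log^*m+O(1)$ rounds, and even in $O(1)$ rounds if the bins have global addresses. These bounds count rounds, and do not charge a bin for the messages that it receives. With this charge, the problem becomes harder.

**Corollary 1.3.** Consider a balls-into-bins protocol with a fixed number of rounds, in which the bins may have global addresses. Suppose that with probability at least $1/2$ its total cost is at most $T$ and no bin gets more than $\ell$ balls. Then $T+\ell=\Omega(\sqrt{\log m})$.

### 1.3 Further Research

The table lists the bounds for LAC on the QRQW PRAM.

| Reference | Algorithms | Time |
|---|---|---|
| [GMR98] | randomized | $O(\sqrt{\log n})$ |
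| [Mac95a] | randomized | $\Omega(\log\log\log n)$ |
| [MR98] | randomized | $\Omega(\log\log n)$ |
| [MR98] | deterministic | $\Omega(\sqrt{\log n/\log\log n})$ |
| Theorem 1.1 | randomized | $\Omega(\sqrt{\log n})$ |

The following questions remain.

- Determine the number of rounds needed when each round is allowed cost at most $c$. Theorem 1.2 only constrains the total cost.
- Determine the complexity for dense inputs, where $n<L\cdot 2^{\sqrt{\log m}}$.
- Prove analogous bounds in asynchronous models of contention, such as that of [BBF+26].

## 2 Notation and Tools

Logarithms are in base $2$, and random variables are set in boldface. We identify an item with its position, so an input is a set $x\subseteq[n]$. We write $I+j$ for $I\cup\{j\}$, and $\triangle$ for symmetric difference.

We use a standard form of the bounded differences inequality.

**Lemma 2.1** (see [McD89])**.** Let $f$ be a function on the $m$-subsets of $[n]$ that changes by at most $\Delta$ when one element is replaced by another. For a uniform $m$-subset $\mathbf x$ and every $\beta>0$,
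$$\Pr\big[f(\mathbf x)\le\mathbb E f(\mathbf x)-\beta\big]\le\exp\left(-\frac{\beta^2}{2m\Delta^2}\right).$$

*Proof.* Reveal the elements of $\mathbf x$ one at a time. Given the earlier elements, two possible values of the next one can be coupled by transposing them, and the resulting sets differ in at most one replacement. So the Doob martingale has differences at most $\Delta$, and Azuma's inequality applies. ∎

### 2.1 Protocols

**Definition 2.2.** A *deterministic protocol* has an arbitrarily large finite set of nodes, including $n$ *input nodes* and $L$ *output nodes*. The initial state of input node $i$ depends only on whether $i\in x$. All other initial states are fixed. In each round:

1. Every node chooses a set of nodes, and a message for each of them, as a function of its state.
2. Every node computes its new state from its old state and the messages that it received, together with their senders.

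States and messages are arbitrary, and the rules may depend on the node and on the round. The state of an output node designates at most one element of $[n]$, which we say that it *holds*.

The *cost* of a round is the largest number of messages sent by one node or received by one node, or $1$ if no messages are sent. The protocol *compacts $x$ within time $T$* if for some $r\ge1$ the first $r$ rounds have total cost at most $T$, and after round $r$ every element of $x$ is held by an output node. A *randomized protocol* is a distribution over deterministic protocols.

We extend the rules arbitrarily to all states and all sets of messages. In particular, a protocol can be run on inputs of any size.

### 2.2 Clipping

A *profile* is a sequence $c=(c_1,\dots,c_r)$ of positive integers with sum at most $T$. There are fewer than $2^T$ profiles.

**Definition 2.3.** Let $\Pi$ be a deterministic protocol and $c$ a profile. The *clipped protocol* $\Pi_c$ runs $\Pi$ for $r$ rounds, except that a node which would send more than $c_t$ messages in round $t$ sends none in that round.

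A *hot spot* of a run of $\Pi_c$ is a pair $(v,t)$ such that $v$ receives more than $c_t$ messages in round $t$. Let $\operatorname{hot}(x)$ be the number of hot spots on input $x$. Let $\operatorname{lost}(x)$ be the number of elements of $x$ that no output node holds at the end. Put
$$\Phi(x)=\operatorname{hot}(x)+\operatorname{lost}(x).$$

If $\Pi$ compacts $x$ within time $T$, let $c$ list the costs of its rounds on $x$. Then $\Pi_c$ and $\Pi$ have the same run on $x$, and $\Phi(x)=0$ for this profile.

**Lemma 2.4.** Let $x,y\subseteq[n]$ and $d=|x\triangle y|$. The runs of $\Pi_c$ on $x$ and $y$ end in different states at no more than $3^Td$ nodes. Moreover, $|\Phi(x)-\Phi(y)|\le9^Td$.

*Proof.* Let $D_0$ be the set of input nodes in $x\triangle y$. Let $D_t$ consist of $D_{t-1}$ and all nodes that receive a message from $D_{t-1}$ in round $t$ of either run. By induction, a node outside $D_t$ receives the same messages in round $t$ of both runs, and has the same state after that round. Because of the clipping,
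$$|D_t|\le(1+2c_t)|D_{t-1}|\le3^{c_t}|D_{t-1}|.$$
Hence $|D_t|\le3^Td$ for every $t$, which proves the first claim.

It follows that $|\operatorname{hot}(x)-\operatorname{hot}(y)|\le T3^Td$. An element that is lost on $x$ either lies outside $y$, or is lost on $y$, or is held by a node of $D_r$ in the run on $y$. By symmetry, $|\operatorname{lost}(x)-\operatorname{lost}(y)|\le d+3^Td$. The two bounds add up to at most $3T\cdot3^Td\le9^Td$. ∎

## 3 The Lower Bound

In this section we prove Theorems 1.1 and 1.2. Both follow from a bound on the expectation of $\Phi$.

**Proposition 3.1.** Assume (1) with a small enough $\gamma$. For every clipped protocol $\Pi_c$ and a uniform $m$-subset $\mathbf x$ of $[n]$, we have $\mathbb E\,\Phi(\mathbf x)\ge m^{3/4}$.

Section 3.1 shows that a node which is affected by many disjoint changes lies close to a hot spot. Section 3.2 finds many such nodes, and Section 3.3 combines the two to prove the proposition. Sections 3.4 and 3.5 deduce the theorems. In Sections 3.1–3.3 we fix $\Pi_c$, and all runs are runs of $\Pi_c$.

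### 3.1 From Sensitivity to Hot Spots

Fix an input $x$ and pairwise disjoint sets $Z_j\subseteq[n]$, indexed by a set $M$ of *moves*. For $J\subseteq M$, *run $J$* is the run on the input
$$x^J=x\,\triangle\bigcup_{j\in J}Z_j.$$
Let $\sigma_t(v,J)$ be the state of $v$ after round $t$ of run $J$. We say that a move $j\notin I$ *changes $(v,t)$ over $I$* if $\sigma_t(v,I+j)\ne\sigma_t(v,I)$.

For $K\subseteq M$, we say that $(v,t)$ is *$K$-exposed* if there are $t_0\le t$ and nodes $v_{t_0},\dots,v_t=v$ such that:

- $(v_{t_0},t_0)$ is a hot spot of some run $J\subseteq K$;
- for every $t_0<t'\le t$, either $v_{t'-1}=v_{t'}$, or $v_{t'-1}$ sends a message to $v_{t'}$ in round $t'$ of some run $J'\subseteq K$.

The run $J'$ may depend on $t'$. Enlarging $K$ preserves exposure.

**Lemma 3.2.** Let $0\le t\le r$, and put $\tau_t=c_1+\dots+c_t$ and $N_t=2\cdot8^{\tau_t}$. Let $I\subseteq M$, and let $F\subseteq M\setminus I$ be a set of at least $N_t$ moves, each of which changes $(v,t)$ over $I$. Then $(v,t)$ is $(I\cup P)$-exposed for some $P\subseteq F$ with $|P|\le\tau_t+1$.

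*Proof.* We use induction on $t$. Since the sets $Z_j$ are disjoint, at most one move changes $(v,0)$ over $I$. So the case $t=0$ is vacuous.

Let $t\ge1$, and write $b=c_t$ and $N'=N_{t-1}$. A *lead* is a triple $(u,P_0,I')$, where $u$ is a node, $P_0\subseteq F$, $|P_0|\le b$ and $I\subseteq I'\subseteq I\cup P_0$, such that:

- either $u=v$, or $u$ sends a message to $v$ in round $t$ of some run $J\subseteq I\cup P_0$;
- at least $N'$ moves in $F\setminus P_0$ change $(u,t-1)$ over $I'$.

**Case 1. There is a lead.** By induction, $(u,t-1)$ is $(I'\cup P')$-exposed for some $P'\subseteq F\setminus P_0$ with $|P'|\le\tau_{t-1}+1$. Then $(v,t)$ is $(I\cup P_0\cup P')$-exposed, and $|P_0\cup P'|\le\tau_t+1$.

**Case 2. There is no lead.** If $(v,t)$ is a hot spot of run $I$, take $P=\emptyset$. Otherwise, the set $S$ of nodes that send to $v$ in round $t$ of run $I$ has size at most $b$. For each $u\in S\cup\{v\}$, fewer than $N'$ moves of $F$ change $(u,t-1)$ over $I$, since $(u,\emptyset,I)$ is not a lead. Remove all these moves from $F$ and call the remaining set $F_1$. Then
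$$|F_1|\ge(8^b-b-1)N'.$$

Let $j\in F_1$. In runs $I$ and $I+j$, the node $v$ enters round $t$ in the same state and receives the same messages from $S$. Yet it ends the round in different states. So some node $u_j\notin S$ sends to $v$ in round $t$ of run $I+j$. Since $u_j$ does not do so in run $I$, the move $j$ changes $(u_j,t-1)$ over $I$.

The absence of leads has two consequences.

(a) Each node $u$ equals $u_j$ for at most $N'$ moves $j\in F_1$. Otherwise $(u,\{j\},I)$ is a lead for any one of them.

(b) Let $j\in P_0\subseteq F_1$ with $|P_0|\le b$. Then fewer than $N'$ moves in $F_1\setminus P_0$ change $(u_j,t-1)$ over $I\cup P_0$. Otherwise $(u_j,P_0,I\cup P_0)$ is a lead.

Choose distinct moves $\mathbf j_0,\dots,\mathbf j_b\in F_1$ uniformly at random, and put $\rho=N'/(|F_1|-b)$. By (a), any two of the nodes $u_{\mathbf j_0},\dots,u_{\mathbf j_b}$ coincide with probability at most $\rho$.

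For each index $a$, start from $I+\mathbf j_a$ and add the other $b$ moves one at a time, in order of index. Given the moves already present, the next one is uniform among the rest of $F_1$. By (b), each addition changes $(u_{\mathbf j_a},t-1)$ with probability at most $\rho$.

The total probability of all these events is at most $\frac32b(b+1)\rho$. This is less than $1$, because $8^b>2b+1+\frac32b(b+1)$ for every $b\ge1$. Fix a choice $P=\{j_0,\dots,j_b\}$ for which none of the events occurs.

In run $I\cup P$, each $u_{j_a}$ enters round $t$ in the same state as in run $I+j_a$, so it sends a message to $v$. These $b+1$ senders are distinct. Hence $(v,t)$ is a hot spot of run $I\cup P$, and $|P|=b+1\le\tau_t+1$. ∎

### 3.2 Sensitive Output Nodes

Set
$$N=2\cdot8^T,\qquad R=16N,\qquad s=\lfloor m/R\rfloor,\qquad Q=\lceil4LN/s\rceil.$$
Since $T\ge1$, condition (1) with a small $\gamma$ guarantees that $m$ exceeds any fixed constant, that $m\ge R$, and that $n\ge6NL$. Consequently
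$$s\ge\frac m{2R},\qquad Q\le\frac{9RNL}{m},\qquad m+Qs\le6NL\le n.$$

Draw a uniformly random sequence of $m+Qs$ distinct elements of $[n]$. The first $m$ elements form the input $\mathbf x$. The first $Rs$ of these are split into consecutive groups $\mathbf X_1,\dots,\mathbf X_R$ of size $s$. The last $Qs$ elements are split into consecutive groups $\mathbf Y_1,\dots,\mathbf Y_Q$ of size $s$.

A move is now a pair $(a,q)\in[R]\times[Q]$, with $Z_{(a,q)}=\mathbf X_a\cup\mathbf Y_q$. It replaces the items of $\mathbf X_a$ by those of $\mathbf Y_q$. A set of moves is a *matching* if no two of them share a coordinate. The moves of a matching have disjoint sets $Z_j$, so Section 3.1 applies to them. For every fixed matching $J$, the input $\mathbf x^J$ is a uniform $m$-subset of $[n]$.

We say that an output node $v$ is *sensitive* if there is a matching of $N$ moves, each of which changes $(v,r)$ over $\emptyset$.

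**Lemma 3.3.** If $\mathbb E\operatorname{lost}(\mathbf x)\le m^{3/4}$, then with probability at least $3/4$ there are at least $s/4$ sensitive output nodes.

*Proof.* We compare the runs on three kinds of inputs:
$$\mathbf x,\qquad \mathbf z_{a,q}=(\mathbf x\setminus\mathbf X_a)\cup\mathbf Y_q,\qquad \mathbf w_q=\mathbf x\cup\mathbf Y_q.$$
The input $\mathbf w_q$ has $m+s$ elements, and we assume nothing about correctness on it. For $i\in\mathbf Y_q$, call the triple $(a,q,i)$ *good* if the following hold at the end of these runs:

1. Some output node holds $i$ on $\mathbf z_{a,q}$.
2. The set of output nodes holding $i$ is the same on $\mathbf z_{a,q}$ and on $\mathbf w_q$.
3. No output node holds $i$ on $\mathbf x$.

Fix $a$ and $q$, and let $\mathbf i$ be a uniform element of $\mathbf Y_q$. Conditioned on the two sets $\mathbf z_{a,q}$ and $\mathbf X_a$, the element $\mathbf i$ is uniform in $\mathbf z_{a,q}$, by the symmetry of the random sequence. Therefore the first condition fails with probability $\mathbb E\operatorname{lost}(\mathbf z_{a,q})/m\le m^{-1/4}$.

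We have $\mathbf w_q=\mathbf z_{a,q}\cup\mathbf X_a$. By Lemma 2.4, the runs on $\mathbf z_{a,q}$ and $\mathbf w_q$ differ at no more than $3^Ts$ output nodes. Each of these nodes holds at most one element in each run. So under the same conditioning, the second condition fails with probability at most $2\cdot3^Ts/m\le2\cdot3^T/R\le3/128$.

Finally, conditioned on $\mathbf x$, the element $\mathbf i$ is uniform in $[n]\setminus\mathbf x$. So the third condition fails with probability at most $L/(n-m)\le1/95$.

For large $m$ these probabilities sum to at most $1/16$. By Markov's inequality, with probability at least $3/4$ at most a quarter of the triples are not good. Fix such an outcome.

Call a pair $(q,i)$ with $i\in Y_q$ *reliable* if $(a,q,i)$ is good for at least $R/2$ values of $a$. At least $Qs/2$ pairs are reliable. For each of them, choose an output node $o(q,i)$ that holds $i$ on $w_q$; one exists by the first two conditions. For fixed $q$ the map $i\mapsto o(q,i)$ is injective. Hence the sets
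$$\Gamma(v)=\{q: v=o(q,i)\text{ for some reliable pair }(q,i)\}$$
satisfy $\sum_v|\Gamma(v)|\ge Qs/2$. The output nodes with $|\Gamma(v)|<N$ contribute at most $LN\le Qs/4$ to this sum, and every other node contributes at most $Q$. So at least $s/4$ output nodes have $|\Gamma(v)|\ge N$.

We claim that each such node $v$ is sensitive. Let $q\in\Gamma(v)$, say $v=o(q,i)$. For at least $R/2$ values of $a$, the node $v$ holds $i$ on $z_{a,q}$ but not on $x$, so the move $(a,q)$ changes $(v,r)$ over $\emptyset$. Since $R/2\ge N$, we can take $N$ elements of $\Gamma(v)$ and greedily assign distinct values of $a$ to them. ∎

### 3.3 Proof of Proposition 3.1

Suppose that $\mathbb E\,\Phi(\mathbf x)<m^{3/4}$, and let $\mathbf A$ be the number of sensitive output nodes. By Lemma 3.3,
$$\mathbb E\,\mathbf A\ge\frac34\cdot\frac s4\ge\frac{3m}{32R}.\tag{2}$$

Let $v$ be sensitive. Apply Lemma 3.2 with $t=r$ and $I=\emptyset$ to the matching that witnesses this, noting that $N\ge N_r$. We find that $(v,r)$ is $K$-exposed for some matching $K$ with $|K|\le T+1$.

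Now fix such a matching $K$ and a hot spot of a run $J\subseteq K$. There are at most $2^{T+1}$ runs $J'\subseteq K$, and in each of them a node sends at most $c_t$ messages in round $t$. So the number of nodes $v$ for which this hot spot witnesses that $(v,r)$ is $K$-exposed is at most
$$\prod_{t=1}^r\left(1+2^{T+1}c_t\right)\le\prod_{t=1}^r2^{(T+2)c_t}\le2^{T(T+2)}.$$
It follows that, for every outcome of the random sequence,
$$\mathbf A\le2^{T(T+2)}\sum_K\sum_{J\subseteq K}\operatorname{hot}(\mathbf x^J),$$
where $K$ ranges over the matchings of size at most $T+1$. There are at most $(RQ+1)^{T+1}$ of them, and each $\mathbf x^J$ is a uniform $m$-subset. Taking expectations,
$$\mathbb E\,\mathbf A\le2^{T(T+2)}\,(RQ+1)^{T+1}\,2^{T+1}\,m^{3/4}.\tag{3}$$

We have $R=2^{O(T)}$ and $Q\le2^{O(T)}L/m$. So (2) and (3) imply
$$m^{1/4}\le2^{C_0T(T+\log(2L/m))}$$
for an absolute constant $C_0$. By (1), the right-hand side is at most $m^{C_0(\gamma^2+\gamma)}$. This is a contradiction when $\gamma$ is small enough. ∎

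### 3.4 Proof of Theorem 1.2

By averaging over the randomness of the protocol, it suffices to consider a deterministic protocol $\Pi$. Fix a profile $c$. By Lemma 2.4, replacing one element of the input changes $\Phi$ by at most $2\cdot9^T$. Proposition 3.1 and Lemma 2.1 give
$$\Pr[\Phi(\mathbf x)=0]\le\exp\left(-\frac{m^{1/2}}{8\cdot81^T}\right).$$

If $\Pi$ compacts $\mathbf x$ within time $T$, then $\Phi(\mathbf x)=0$ for one of fewer than $2^T$ profiles. Since $1\le T\le\gamma\sqrt{\log m}$, the union bound is at most $\exp(-m^{1/3})$ when $\gamma$ is small enough. ∎

### 3.5 Proof of Theorem 1.1

In a step of a QRQW PRAM, each processor issues a batch of reads, computes, and issues a batch of writes. The cost of the step is at least $1$. It is also at least the number of reads, and the number of writes, issued by any one processor or addressed to any one cell [GMR98]. When several processors write to a cell, an arbitrary one succeeds, and we may let it be the lowest-numbered one.

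Let the marked cell $i$ contain the value $i$, and fix the coins of the algorithm. Create a node for each processor and for each cell that is used within the time bound. A step is simulated by three rounds:

1. The processors send their read requests.
2. The cells send their replies.
3. The processors send their writes.

Each of these rounds costs at most as much as the step. So an algorithm that compacts $x$ within time $T$ yields a protocol that compacts $x$ within time $3T$.

Take $L=\lfloor Cm\rfloor$. For large $m$ and $m\le n^{1-\varepsilon}$, the minimum in (1) equals $\sqrt{\log m}$. Theorem 1.2 now gives the claim with $\delta=\gamma/3$. ∎

## 4 Balls into Bins

In this section we reduce compaction to balls-into-bins.

*Proof of Corollary 1.3.* We may assume that $m$ is large and $\ell\le\sqrt{\log m}$. Take $n=m^2$ and $L=\ell m$. Create a node for each bin, and give it $\ell$ output nodes of its own.

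On input $x$, each input node $i\in x$ plays the role of a ball, and the other input nodes stay silent. After the last round of the given protocol, each ball sends its name $i$ to its bin. In one more round, each bin forwards the names that it received to distinct output nodes.

With probability at least $1/2$, this compacts $x$ within time $T+2\ell$. For our parameters the minimum in (1) equals $\sqrt{\log m}$, so Theorem 1.2 gives $T+2\ell=\Omega(\sqrt{\log m})$. ∎

## 5 A Matching Upper Bound

In this section we check that the first two terms in (1) are optimal. The protocol is the dart-throwing scheme of [GMR98], adapted to message passing.

**Proposition 5.1.** Let $m$ be large and $2m\le L\le n$. There is a randomized protocol that compacts every $m$-subset of $[n]$ with probability at least $1-1/m$ within time
$$O\left(\min\left\{\sqrt{\log m},\ 1+\frac{\log m}{\log(2L/m)}\right\}\right).$$

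*Proof.* Suppose that each item is sent to an independent uniform node among $H\ge\mu m$ nodes, where $\mu\ge2$. Put $\kappa=1+\lceil\log(2m^2)/\log\mu\rceil$. The probability that some node receives at least $\kappa$ items is at most
$$H\,(m/H)^\kappa\le m\mu^{1-\kappa}\le\frac1{2m}.$$

**Case 1.** $\log(L/m)\ge\sqrt{\log m}$. Take $\mu=\sqrt{L/m}$ and $H=\lceil\mu m\rceil$. For large $m$ we have $\kappa\le\mu/2$, so $\kappa H\le L$. Each of the $H$ nodes can therefore forward its items to $\kappa$ output nodes of its own. The total cost is at most $2\kappa=O(1+\log m/\log(2L/m))$.

**Case 2.** $\log(L/m)<\sqrt{\log m}$. Take $\mu=2^{\sqrt{\log m}}$ and $B=\lfloor m/(12\log m)\rfloor$. Form $B$ complete binary trees of equal depth $O(\sqrt{\log m})$, with at least $\mu m$ leaves in total. Give each tree $\lfloor2m/B\rfloor$ output nodes.

Send every item to a uniform leaf, at cost $\kappa=O(\sqrt{\log m})$. By the Chernoff bound, with probability at least $1-1/(2m)$ no tree receives more than $2m/B$ items. Each tree gathers the list of its items at the root in $O(\sqrt{\log m})$ rounds of cost at most $2$. The root then distributes the items to its output nodes along another binary tree, in $O(\log\log m)$ rounds of cost at most $2$. ∎
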